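\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Statement}{Statement}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\la{\lambda}

\begin{document}

{\bf UDC 517.984}

\begin{center}
{\large\bf A short proof of uniform equiconvergence\\
for the Sturm--Liouville operator\\ with a distribution potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Let $L$ be the operator in $L_2[0,\pi]$ given by
\begin{equation}\label{main}
Ly=-y''+q(x)y,\qquad y(0)=y(\pi)=0,
\end{equation}
where $q=u'$ is the distributional derivative of a complex-valued
function $u\in L_2[0,\pi]$. We use the definition of $L$ due to
A.~M.~Savchuk and A.~A.~Shkalikov \cite{SSh1,SSh2}, which is recalled
in \S\,1. The problem is to compare, uniformly on $[0,\pi]$, the sine
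series of a function $f$ with its expansion in the eigenfunctions and
associated functions of $L$.

For summable $q$, equiconvergence theorems go back to J.~D.~Tamarkin
and M.~Stone; see the survey \cite{Min}. V.~A.~Vinokurov and
V.~A.~Sadovnichii \cite{VS} treated $u$ of bounded variation and
$f\in L_1$. The theorem considered here, for arbitrary $u,f\in L_2$,
belongs to I.~V.~Sadovnichaya \cite[Theorem~1]{Sad}; see also
\cite{Sad10}. The proof in \cite{Sad} starts from the Riesz basis
property and from asymptotics of the biorthogonal functions with a
summable remainder, and estimates the terms of these asymptotics one
by one.

Later work uses contour integrals of the resolvent. In this way
P.~Djakov and B.~Mityagin \cite{DM} proved that the difference of the
partial sum operators tends to zero in the norm $L_a\to C$ if
$q\in W_2^{-\alpha}$, $1/2<\alpha<1$, $1/a=3/2-\alpha$. Our case is
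the excluded endpoint $\alpha=1$. Sadovnichaya \cite{Sad15,Sad16}
established equiconvergence in Lebesgue spaces for the Dirac system.
For further results of this kind, including Sturm--Liouville operators
with distribution potentials, see Savchuk and Sadovnichaya
\cite{SS20,SS21}. The scheme outlined in \cite{Sad15} is the closest
to ours. There the first term of the perturbation series is bounded by
means of the free Green matrix, Hardy-type operators and
interpolation. The other terms are bounded separately, and convergence
is then deduced from a completeness theorem.

Here we show that one pointwise inequality, \eqref{key} below,
controls the whole difference of the resolvents, and that the theorem
follows by integrating it. No term of the perturbation series needs
separate treatment. No asymptotics of eigenvalues or eigenfunctions,
and no basis or completeness theorem, are assumed. Besides the
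elementary properties of Riesz projections, the only result quoted in
the proof is Hilbert's inequality. The conclusion is stronger than in
\cite{Sad}: we get convergence in the operator norm $L_2\to C$, with
an explicit rate.

The individual tools are known. The contour method is that of
Birkhoff, Tamarkin and Stone, and the first-order system for a
quasi-derivative comes from \cite{SSh1,SSh2}. Splitting a coefficient
into a smooth part and a small part is standard, as are exponential
weights in resolvent bounds (cf.\ \cite{CT}). An inequality of
Hardy--Hilbert type is already essential in \cite{Sad}.

\bigskip

{\bf \S\,1. Preliminary results.}

\medskip

Put $y^{[1]}=y'-uy$. By definition,
$$
Ly=-(y^{[1]})'-uy',
$$
and the domain of $L$ consists of all $y$ such that $y$ and $y^{[1]}$
are absolutely continuous, this expression belongs to $L_2$, and
$y(0)=y(\pi)=0$. The resolvent of $L$ is compact (this will also be
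seen in Step~1). As in \cite{Sad}, let $\{y_n\}_{n=1}^\infty$ be the
normalized eigenfunctions and associated functions. They are obtained
by listing bases of the root subspaces in order of nondecreasing
modulus of the eigenvalue. Let $\{w_n\}_{n=1}^\infty$ be the
biorthogonal system, and let $L_0$ be the operator with $u=0$.

We write $\|\cdot\|$ for the norm of $L_2[0,\pi]$, and $|\cdot|$ for
the Euclidean norm in $\mathbb C^2$ and the corresponding operator
norm of a matrix. Put
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The next two facts are classical and do not involve the potential.

\begin{Statement}\label{st:green}
Let $|z|=m+1/2$, $m\in\mathbb N$, and $t=|\Im z|$. For every
$H\in L_1([0,\pi];\mathbb C^2)$ the problem
$$
Y'=zJY+H,\qquad Y_1(0)=Y_1(\pi)=0,
$$
has a unique absolutely continuous solution $Y=(Y_1,Y_2)^T=:KH$, and
\begin{equation}\label{K}
|KH(x)|\le4\int_0^\pi e^{-t|x-s|}|H(s)|\,ds.
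\end{equation}
\end{Statement}

{\bf Proof.}\quad The identity
$|\sin\pi z|^2=\sin^2(\pi\Re z)+\sinh^2\pi t$ gives
$|\sin\pi z|\ge e^{\pi t}/4$. Indeed, if $t\ge1/4$, then
$\sinh\pi t\ge e^{\pi t}/4$. If $t<1/4$, then
$m+1/4\le|\Re z|\le m+1/2$, so
$|\sin(\pi\Re z)|\ge1/\sqrt2>e^{\pi/4}/4$.

A solution of the homogeneous system with $Y_1(0)=0$ is a multiple of
$\Phi(x)=(\sin zx,\cos zx)^T$. Since $\sin\pi z\ne0$, uniqueness
follows. A solution of the problem is $\int_0^\pi G(x,s)H(s)\,ds$,
where
$$
G(x,s)=\frac1{\sin\pi z}
\begin{cases}
\Phi(x-\pi)\Phi(s)^TJ,& s<x,\\
\Phi(x)\Phi(s-\pi)^TJ,& s>x,
\end{cases}
$$
because $\Phi'=zJ\Phi$, $\Phi_1(0)=0$ and
$G(x,x-0)-G(x,x+0)=-J^2=I$. Finally,
$|\Phi(x)|^2=\cosh2tx\le e^{2t|x|}$, whence
$|G(x,s)|\le4e^{-t|x-s|}$. \qed

\begin{Statement}\label{st:hilb}
Fix $x\in[0,\pi]$. For a summable scalar or matrix function $g$ put
$$
E_g(t)=\int_0^\pi e^{-t|x-s|/2}|g(s)|\,ds,\qquad t\ge0.
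$$
If $g\in L_2[0,\pi]$, then $\|E_g\|_{L_2(0,\infty)}\le4\|g\|$.
\end{Statement}

{\bf Proof.}\quad Extend $g$ by zero and set
$h(\xi)=|g(x+\xi)|+|g(x-\xi)|$. Then
$E_g(t)=\int_0^\infty e^{-t\xi/2}h(\xi)\,d\xi$, so
$$
\int_0^\infty E_g(t)^2dt
=2\int_0^\infty\!\!\int_0^\infty
\frac{h(\xi)h(\eta)}{\xi+\eta}\,d\xi\,d\eta
\le2\pi\int_0^\infty h(\xi)^2d\xi\le4\pi\|g\|^2.
$$
The first inequality is Hilbert's, valid for every nonnegative
$h\in L_2(0,\infty)$ \cite[Theorem~316]{HLP}. \qed

\medskip

Let $v_m$ be the partial sum of the cosine series of $u$, up to and
including the term with $\cos mx$, and put
$$
\delta_m=\|u-v_m\|+\frac1m\|v_m'\|.
$$
With $u_n=\sqrt{2/\pi}\,(u,\cos nx)$, Parseval's identity and
dominated convergence give
\begin{equation}\label{delta}
\delta_m^2\le2\sum_{n=1}^\infty
\min\Big\{1,\frac{n^2}{m^2}\Big\}|u_n|^2\longrightarrow0,
\qquad m\to\infty.
\end{equation}

\bigskip

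{\bf \S\,2. Main theorem.}

\begin{Theorem}\label{th:1}
Let $L$ be the operator \eqref{main}, where $q=u'$ and
$u\in L_2[0,\pi]$ is complex-valued. For $f\in L_2[0,\pi]$ put
$c_n=(f,w_n)$, $c_{n,0}=\sqrt{2/\pi}\,(f,\sin nx)$ and
$$
B_mf(x)=\sum_{n=1}^mc_ny_n(x)
-\sum_{n=1}^m\sqrt{\frac2\pi}\,c_{n,0}\sin nx.
$$
There are numbers $\upsilon_u(m)$, independent of $f$ and tending to
zero as $m\to\infty$, such that
\begin{equation}\label{result}
\|B_mf\|_{C[0,\pi]}\le\upsilon_u(m)\|f\|,\qquad m=1,2,\dots
\end{equation}
Whenever $\delta_m\le1/1200$, one can take
$\upsilon_u(m)=640\,\delta_m$.
\end{Theorem}

{\bf Remark.}\quad Theorem~1 of \cite{Sad} asserts \eqref{result} with
the extra term $C_u\big(\sum_{n\ge\sqrt m}|c_{n,0}|^2\big)^{1/2}$ on
the right. Thus that theorem holds with $C_u=0$.

\medskip

{\bf Proof of Theorem 1.}\quad Each $B_m$ is bounded from $L_2$ to
$C$, since $y_n\in C$ and $w_n\in L_2$. By \eqref{delta}, only
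finitely many $m$ have $\delta_m>1/1200$. For these we take
$\upsilon_u(m)=\|B_m\|_{L_2\to C}$. Now fix $m$ with
$\delta:=\delta_m\le1/1200$ and write
$$
r=m+1/2,\qquad v=v_m,\qquad b=u-v.
$$
Throughout the proof $\la=z^2$, $|z|=r$ and $t=|\Im z|$.

\medskip
{\bf Step 1 (reduction to an integral equation).}
\medskip

{\it For $|\la|=r^2$ the resolvent $(\la-L)^{-1}$ exists and is
bounded from $L_2$ to $C$.}

\medskip

We form the quasi-derivative with the small part of $u$ only:
$p=y'-by=y^{[1]}+vy$. As $v$ is smooth, the pair $y,p$ is absolutely
continuous exactly when the pair $y,y^{[1]}$ is, and
$$
Ly=-p'-bp+(v'-b^2)y.
$$
In terms of $Y=(y,p/z)^T$, the equation $(\la-L)y=f$ is therefore
equivalent to the problem $Y'=zJY+VY+F$, $Y_1(0)=Y_1(\pi)=0$, where
$$
V=\begin{pmatrix}b&0\\(v'-b^2)/z&-b\end{pmatrix},\qquad
F=\begin{pmatrix}0\\f/z\end{pmatrix}.
$$
By Statement~\ref{st:green}, this problem is equivalent to the
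equation
\begin{equation}\label{int}
Y=KF+K(VY)
\end{equation}
in $C([0,\pi];\mathbb C^2)$. We have
\begin{equation}\label{V}
|V|\le g+|b|^2/r,\qquad\text{where}\quad
g=|b|+|v'|/r,\quad\|b\|\le\|g\|\le\delta.
\end{equation}
Hence $\int_0^\pi|V|\,ds\le\sqrt\pi\,\delta+\delta^2\le1/8$, and by
\eqref{K} the operator $Y\mapsto K(VY)$ has norm at most $1/2$ in $C$.
So \eqref{int} has a unique solution, and the map $f\mapsto Y$ is
bounded from $L_2$ to $C$. This proves the claim. Since
$y'=zY_2+bY_1$, the resolvent is also bounded from $L_2$ to $W_2^1$,
and so is compact in $L_2$.

\medskip
{\bf Step 2 (estimate of the difference of the resolvents).}
\medskip

{\it Fix $x\in[0,\pi]$. In the notation of Statement~\ref{st:hilb},}
\begin{equation}\label{key}
\big|(\la-L)^{-1}f(x)-(\la-L_0)^{-1}f(x)\big|
\le\frac{32}r\,E_V(t)E_f(t).
\end{equation}

Let $Y$ solve \eqref{int}. Put $\rho(s)=e^{-t|x-s|/2}$ and
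$N=\max_s\rho(s)|Y(s)|$. The triangle inequality gives
$\rho(s)e^{-t|s-\xi|}\le\rho(\xi)$. Multiplying \eqref{int} by $\rho$
and applying \eqref{K}, we obtain
$$
N\le4\int_0^\pi\rho\,\big(|F|+|V||Y|\big)\,d\xi
\le\frac4rE_f(t)+\frac N2,
$$
that is, $N\le8E_f(t)/r$. The first component of $KF$ is
$(\la-L_0)^{-1}f$. Thus the left side of \eqref{key} is at most
$$
|K(VY)(x)|\le4\int_0^\pi\rho^2|V||Y|\,ds\le4NE_V(t),
$$
and \eqref{key} follows.

\medskip
{\bf Step 3 (integration over the circle).}
\medskip

{\it The Riesz projections
$$
P_m=\frac1{2\pi i}\oint_{|\la|=r^2}(\la-L)^{-1}d\la,\qquad
P_m^0=\frac1{2\pi i}\oint_{|\la|=r^2}(\la-L_0)^{-1}d\la
$$
satisfy}
\begin{equation}\label{P}
\|P_m-P_m^0\|_{L_2\to C}\le640\,\delta.
\end{equation}

By Step~1 and the resolvent identity, the integrands are continuous in
$\la$ as operators from $L_2$ to $C$. We may therefore evaluate at a
point $x$ under the integral sign. Put $z=re^{i\varphi}$,
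$|\varphi|\le\pi/2$. Then $|d\la|=2r^2d\varphi$ and
$t=r|\sin\varphi|\ge\tau:=2r|\varphi|/\pi$. The function $E_f$ is
nonincreasing, and \eqref{V} gives $E_V(t)\le E_g(\tau)+\delta^2/r$.
Now \eqref{key}, the Cauchy--Schwarz inequality and
Statement~\ref{st:hilb} yield
\begin{align*}
|(P_m-P_m^0)f(x)|
&\le\frac{32r}\pi\int_{-\pi/2}^{\pi/2}E_V(t)E_f(t)\,d\varphi
\le32\int_0^r\Big(E_g(\tau)+\frac{\delta^2}r\Big)E_f(\tau)\,d\tau\\
&\le32\Big(4\delta+\frac{\delta^2}{\sqrt r}\Big)\cdot4\|f\|
\le640\,\delta\|f\|.
\end{align*}
This bound does not depend on $x$, so \eqref{P} holds.

\medskip
{\bf Step 4 (identification of the partial sums).}
\medskip

{\it We have $B_m=P_m-P_m^0$.}

\medskip

The operator $L_0$ has eigenvalues $n^2$ and eigenfunctions $\sin nx$.
So $P_m^0$ has rank $m$, and $P_m^0f$ is the $m$-th partial sum of the
sine series of $f$. By \eqref{P},
$$
\|P_m-P_m^0\|_{L_2\to L_2}\le640\sqrt\pi/1200<1.
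$$
Hence each of the two projections is injective on the range of the
other, and their ranks are equal. Thus $L$ has exactly $m$ eigenvalues
in the disc $|\la|<r^2$, counted with algebraic multiplicity. By our
ordering, $P_m$ projects onto the span of $y_1,\dots,y_m$ and
annihilates $y_n$ for $n>m$.

This holds for all large $m$. Since $P_mf\to f$ in $L_2$ by
\eqref{delta} and \eqref{P}, the span of the $y_n$ is dense. The
bounded operators $P_m$ and $\sum_{n=1}^m(\cdot,w_n)y_n$ agree on this
span, and so they coincide.

Steps 3 and 4 give \eqref{result} with $\upsilon_u(m)=640\,\delta_m$,
which tends to zero by \eqref{delta}. \qed

\bigskip

{\bf \S\,3. The case of a smoother potential.}

\medskip

The bound in Theorem~\ref{th:1} depends on $u$ only through
$\delta_m$. It is therefore uniform on any set of potentials on which
$\delta_m\to0$ uniformly. Balls of $L_2$ are not such sets, and we make
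no claim about the separate statement for real $u$ in such balls that
is announced in \cite[\S\,3]{Sad}. Balls of the Sobolev spaces
$W_2^\theta=[L_2,W_2^1]_\theta$, $0<\theta\le1$, do have this property.

\begin{Theorem}
Let $0<\theta\le1$, and let $u$ be complex-valued with
$\|u\|_{W_2^\theta}\le R$. There are constants $C_\theta$ and
$M_{\theta,R}$ such that
$$
\|B_mf\|_{C[0,\pi]}\le C_\theta R\,m^{-\theta}\|f\|
$$
for all $f\in L_2[0,\pi]$ and $m\ge M_{\theta,R}$.
\end{Theorem}

{\bf Proof.}\quad We have
$\sum_{n\ge1}n^{2\theta}|u_n|^2\le A_\theta^2\|u\|_{W_2^\theta}^2$ for
some constant $A_\theta$. For $\theta=0$ and $\theta=1$ this is
Bessel's inequality for $u$ and $u'$, and the other cases follow by
interpolation. Since $\min\{1,n^2/m^2\}\le(n/m)^{2\theta}$, estimate
\eqref{delta} gives $\delta_m\le\sqrt2A_\theta Rm^{-\theta}$. Now apply
Theorem~\ref{th:1}. \qed

\medskip

For comparison, the estimate of \cite{Sad08} for $0<\theta<1/2$ has
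the rate $m^{-\theta/2+\varepsilon}$ and also contains the tail of the
sine series of $f$.

\begin{thebibliography}{99}

\bibitem{SSh1} Savchuk A.~M., Shkalikov A.~A. Sturm--Liouville
operators with singular potentials // Mat. Zametki, V.~66, No.~6,
1999, P.~897--912.

\bibitem{SSh2} Savchuk A.~M., Shkalikov A.~A. Sturm--Liouville
operators with distribution potentials // Trudy Moskov. Mat. Obshch.,
V.~64, 2003.

\bibitem{Min} Minkin A. Equiconvergence theorems for differential
operators // J. Math. Sci., V.~96, 1999, P.~3631--3715;
arXiv:math/0602406.

\bibitem{VS} Vinokurov V.~A., Sadovnichii V.~A. Uniform
equiconvergence of the Fourier series in eigenfunctions of the first
boundary value problem and the trigonometric Fourier series // Dokl.
Akad. Nauk, V.~380, No.~6, 2001, P.~731--735.

\bibitem{Sad} Sadovnichaya I.~V. On the rate of equiconvergence of
expansions in the trigonometric system and in eigenfunctions of the
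Sturm--Liouville operator with a distribution potential (in Russian)
// arXiv preprint, June 2008.

\bibitem{Sad10} Sadovnichaya I.~V. Equiconvergence of eigenfunction
expansions for Sturm--Liouville operators with a distributional
potential // Mat. Sb., V.~201, No.~9, 2010, P.~61--76.

\bibitem{DM} Djakov P., Mityagin B. Equiconvergence of spectral
decompositions of Hill--Schr\"odinger operators // arXiv:1110.6696.

\bibitem{Sad15} Sadovnichaya I.~V. $L_\mu\to L_\nu$ equiconvergence of
spectral decompositions for Dirac system with $L_\varkappa$ potential
// arXiv:1512.02021.

\bibitem{Sad16} Sadovnichaya I.~V. Equiconvergence of spectral
decompositions for the Dirac system with potential in Lebesgue spaces
// Trudy Mat. Inst. Steklova, V.~293, 2016, P.~296--324.

\bibitem{SS20} Savchuk A.~M., Sadovnichaya I.~V. Spectral analysis of
one-dimensional Dirac system with summable potential and
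Sturm--Liouville operator with distribution coefficients // Sovrem.
Mat. Fundam. Napravl., V.~66, No.~3, 2020, P.~373--530.

\bibitem{SS21} Savchuk A.~M., Sadovnichaya I.~V. Equiconvergence of
spectral decompositions for Sturm--Liouville operators with a
distributional potential in scales of spaces // Dokl. RAN. Mat.
Inform. Prots. Upr., V.~496, 2021, P.~56--58.

\bibitem{CT} Combes J.~M., Thomas L. Asymptotic behaviour of
eigenfunctions for multiparticle Schr\"odinger operators // Comm.
Math. Phys., V.~34, 1973, P.~251--270.

\bibitem{HLP} Hardy G.~H., Littlewood J.~E., P\'olya G. Inequalities.
Cambridge: Cambridge University Press, 1934.

\bibitem{Sad08} Sadovnichaya I.~V. Equiconvergence theorems for
Sturm--Liouville operators with distribution potentials: the rate of
equiconvergence // arXiv:0803.3166.

\end{thebibliography}

\end{document}
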